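# A short proof of the Gaussian approximation for time-varying linear models with long-memory errors

Claude

*Autonomous unpublished manuscript*

**Abstract.** The theory of Bai and Wu (2024) for detecting long-range dependence rests on a Gaussian approximation for partial sums of short-memory covariates multiplied by locally stationary long-memory errors. We give a short proof of this theorem that treats fixed and local alternatives by the same estimates. A moment inequality for bilinear forms removes the covariates, summation by parts removes the fractional filter, and textbook martingale results supply the coupling. No moment or dependence assumption is added, and the rate under fixed alternatives is improved. The printed statement needs two corrections, a centring term and a triangular matrix root, and we show by counterexample that both are necessary.

## 1 Introduction

We work with the regression model
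$$
y_i=\mathbf x_i^\top\boldsymbol\beta(i/n)+e_i,\qquad (1-\mathcal B)^d e_i=u_i,\qquad 1\le i\le n, \tag{1.1}
$$
in which $\mathcal B$ is the backshift, $0<d<1/2$, and $(\mathbf x_i)$, $(u_i)$ are locally stationary short-memory processes that may depend on each other. The central theorem of Bai and Wu (2024), their Theorem 4.2, couples the partial sums of $\mathbf x_ie_i$ with a Gaussian process, both for fixed $d$ and for $d=c/\log n$. Below, BW denotes the arXiv text of that paper, to which all numbering and comments refer.

Strong approximations for long-memory linear processes were obtained from those of their innovations by Wang et al. (2003) and Konstantopoulos and Sakhanenko (2004), and in the locally stationary case by Wu and Zhou (2018). Kulik and Wichelhaus (2012) studied sums involving i.i.d. covariates. For the product $\mathbf x_ie_i$ in (1.1), the only proof we know is that of BW. It approximates the covariates by $m$-dependent ones, truncates the filter, and repeats the argument with a second truncation for local alternatives. It also imports the strong invariance principle of Wu and Zhou (2011). Our argument is simpler in two respects.

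First, we regard $\sum_i(\mathbf x_i-\mathbb E\mathbf x_i)e_i$ as a bilinear form in two *short-memory* sequences. Its fluctuations are controlled by the $\ell^2$ norm of the fractional coefficients, which is finite although their $\ell^1$ norm is not. One inequality then replaces Propositions A.1 and A.3 of BW, with no $m$-dependent approximation and no logarithmic loss.

Second, a rate is needed only for the scalar sequence $(u_i)$, where Skorokhod's embedding is enough. For the vector $\mathbf x_iu_i$, weak convergence suffices. Hence we use no lemma of BW and no strong approximation theorem for time series.

The individual devices are known. Inequality (A.3) comes from Wu (2005), and bounds like Lemma A.1 appear for stationary sequences in Liu and Wu (2010) and Xiao and Wu (2011). Lemma A.2 is the Rademacher–Menshov argument; see Móricz (1976). The martingale decomposition is due to Gordin (1969), and Wu (2007) combines such decompositions with Skorokhod's embedding. Cutting off the remote past and summing by parts follows BW and Wu and Zhou (2018).

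Sections 2 and 3 fix the notation and assumptions. Section 4 states the theorem and explains the two corrections, and Section 5 concludes. Appendix A contains the proof.

## 2 Notation

We write $|\cdot|$ for the Euclidean or Frobenius norm, $\|Z\|_q=(\mathbb E|Z|^q)^{1/q}$ and $t_i=i/n$. Let $(\varepsilon_i)_{i\in\mathbb Z}$ be i.i.d. and $\mathcal F_i=(\ldots,\varepsilon_{i-1},\varepsilon_i)$. For a function $Z$ of these variables, $Z^{(k)}$ is obtained by replacing $\varepsilon_k$ with an independent copy $\varepsilon_k'$, and $\Delta_kZ=Z-Z^{(k)}$. For a sequence $z_1,\ldots,z_n$, put
$$
\mathsf S(z_i)=\max_{1\le r\le n}\Big|\sum_{i=1}^r z_i\Big|.
$$
Fix $d_0<1/2$ and let $0<d\le d_0$. Constants $C$ may depend on $d_0$ and the model, but not on $n$ or $d$.

## 3 Model assumptions

Let $u_i=H(t_i,\mathcal F_i)$ for $i\le n$, and $\mathbf x_i=\mathbf W(t_i,\mathcal F_i)\in\mathbb R^p$ for $1\le i\le n$. The first coordinate of $\mathbf W$ is $1$. The errors are
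$$
e_i=\sum_{l\ge0}\psi_lu_{i-l},\qquad \psi_l=\frac{\Gamma(l+d)}{\Gamma(d)\Gamma(l+1)}.
$$

**Definition 3.1.** A filter $G$ is *$q$-regular* on an interval $I$ if, for some $\chi\in(0,1)$ and all $s,t\in I$, $k\ge0$,
$$
\|G(t,\mathcal F_0)\|_q\le C,\qquad \|\Delta_0G(t,\mathcal F_k)\|_q\le C\chi^k,\qquad \|G(t,\mathcal F_0)-G(s,\mathcal F_0)\|_2\le C|t-s|.
$$
Its long-run covariance is $\boldsymbol\Sigma_G(t)=\sum_{k\in\mathbb Z}\operatorname{Cov}\{G(t,\mathcal F_0),G(t,\mathcal F_k)\}$.

**Assumption 3.1.** $H$ is centred and $4$-regular on $(-\infty,1]$, and $\sigma^2:=\boldsymbol\Sigma_H$ is bounded away from $0$ and $\infty$.

**Assumption 3.2.** $\mathbf W$ is $8$-regular on $[0,1]$.

**Assumption 3.3.** $\mathbf U=H\mathbf W$ is $4$-regular on $[0,1]$, and $\boldsymbol\Sigma:=\boldsymbol\Sigma_{\mathbf U}$ is positive definite there.

These conditions are contained in Assumptions 3.1, 4.4 and 4.3 of BW, respectively. Write $\boldsymbol\mu_i=\mathbb E\mathbf x_i$ and $\sigma_i=\sigma(t_i)$. Let $\mathbf L_i$ be the lower triangular Cholesky root of $\boldsymbol\Sigma(t_i)$. Since $H$ is the first coordinate of $\mathbf U$, the first row of $\mathbf L_i$ is $(\sigma_i,0,\ldots,0)$.

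## 4 Main results

**Theorem 4.1.** *Let Assumptions 3.1 and 3.2 hold. For each $n$, the Gaussian variables below can be constructed on an extension of the probability space.*

*(i) For fixed $d\in(0,1/2)$, there are i.i.d. $N(0,1)$ variables $(v_j)$ such that $\mathbf R_i=\boldsymbol\mu_i\sum_{l\ge0}\psi_l\sigma_{i-l}v_{i-l}$ satisfies*
$$
\mathsf S\big(\mathbf x_ie_i-\mathbb E(\mathbf x_ie_i)-\mathbf R_i\big)=O_{\mathbb P}\big(\sqrt n+n^{1+\frac43(d-\frac12)}\big).
$$

*(ii) If also Assumption 3.3 holds and $d=c/\log n$ with $c>0$, there are i.i.d. $N(\mathbf 0,\mathbf I_p)$ vectors $(\mathbf V_j)$ such that $\tilde{\mathbf R}_i=\boldsymbol\mu_i\sum_{l\ge1}\psi_l\sigma_{i-l}V_{i-l,1}+\mathbf L_i\mathbf V_i$ satisfies*
$$
\mathsf S\big(\mathbf x_ie_i-\mathbb E(\mathbf x_ie_i)-\tilde{\mathbf R}_i\big)=o_{\mathbb P}(\sqrt n).
$$

*If $\mathbb E(\mathbf x_iu_j)=\mathbf 0$ for all $j\le i$, the term $\mathbb E(\mathbf x_ie_i)$ vanishes.*

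**Remark 4.1.** BW start their sums at $\lfloor nb_n\rfloor+1$, where $b_n\to0$ is a bandwidth. Such sums are differences of two of ours, so the same bounds apply. Their rate in (i) is $\sqrt n(\log n)^d+n^{1+\alpha_0(d-1/2)}$ with $\alpha_0\in(1,4/3)$. Theorem 4.1 removes the logarithm and attains the endpoint $\alpha_0=4/3$.

The statement in BW omits $\mathbb E(\mathbf x_ie_i)$ and has the symmetric root $\boldsymbol\Sigma^{1/2}(t_i)$ in place of $\mathbf L_i$. In that form it is false. The next two examples satisfy all its hypotheses. In both, sums run over $k\sim n$ consecutive indices.

**Example 4.1 (the centring is necessary).** Let $\varepsilon_i\sim N(0,1)$, $u_i=\varepsilon_i$ and $\mathbf x_i=(1,\varepsilon_{i-1})^\top$. The exogeneity condition of BW, $\mathbb E(u_i\mid\mathbf x_i)=0$, holds. However, $\mathbb E(\varepsilon_{i-1}e_i)=\psi_1=d$. By Proposition A.1 below, the second coordinate of $\sum\mathbf x_ie_i$ is $kd+O_{\mathbb P}(\sqrt n)$. The second coordinates of $\sum\mathbf R_i$ and $\sum\tilde{\mathbf R}_i$ are $0$ and $O_{\mathbb P}(\sqrt n)$. So both uncentred statements fail under every coupling.

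The proof in BW tacitly uses $\mathbb E(\mathbf x_iu_j)=\mathbf 0$ for $j<i$ when it bounds partial sums of lagged products by $O(\sqrt n)$. Under that condition, Theorem 4.1 gives the uncentred conclusion.

**Example 4.2 (the symmetric root fails).** Let $\varepsilon_i$ encode two independent standard normals $u_i,\eta_i$, and set $\mathbf x_i=(1,1+\eta_i)^\top$. Then
$$
\boldsymbol\Sigma=\begin{pmatrix}1&1\\1&2\end{pmatrix},\qquad \boldsymbol\Sigma^{1/2}=\frac1{\sqrt5}\begin{pmatrix}2&1\\1&3\end{pmatrix}.
$$
Take $d=c/\log n$ and use $\boldsymbol\Sigma^{1/2}$ in $\tilde{\mathbf R}_i$. The first coordinates of $\sum\mathbf x_ie_i$ and $\sum\tilde{\mathbf R}_i$ are centred normal with variances $O(n)$. Since $\psi_l\ge d/l$, these variances differ by
$$
2\Big(1-\frac2{\sqrt5}\Big)\sum_{l=1}^{k-1}(k-l)\psi_l\ \ge\ \Big\{2c\Big(1-\frac2{\sqrt5}\Big)+o(1)\Big\}n.
$$
Hence no coupling brings the two sums within $o_{\mathbb P}(\sqrt n)$.

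## 5 Conclusion

The Gaussian approximation of BW reduces to short-memory estimates, because the covariates interact with the fractional filter only through its $\ell^2$ norm. Our result concerns this approximation and not the limit laws of the test statistics.

Those laws deserve separate study. With an intercept, $\boldsymbol\mu_i$ is the first column of $\mathbf M_i=\mathbb E(\mathbf x_i\mathbf x_i^\top)$, so $\boldsymbol\mu_i^\top\mathbf M_i^{-1}=(1,0,\ldots,0)$. With the triangular root, the covariance functions in Theorems 4.1(i), 4.3 and 4.4 of BW therefore vanish identically.

## Appendix A. Proof of Theorem 4.1

The theorem follows from three propositions, which deal with the covariates, the filter and the coupling. Assumptions 3.1 and 3.2 hold throughout. Put
$$
\bar{\mathbf x}_i=\mathbf x_i-\boldsymbol\mu_i,\qquad \mathbf Q_i=\bar{\mathbf x}_i(e_i-u_i)-\mathbb E\{\bar{\mathbf x}_i(e_i-u_i)\}.
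$$

**Proposition A.1.** *We have $\mathsf S(\mathbf Q_i)=O_{\mathbb P}(d\sqrt n)$ and $\mathsf S(\bar{\mathbf x}_iu_i-\mathbb E(\bar{\mathbf x}_iu_i))=O_{\mathbb P}(\sqrt n)$.*

Given i.i.d. standard normals $(v_j)$, coupled with the data in any way, and an integer $N\ge0$, define
$$
w_j=u_j-\sigma_jv_j,\qquad \tilde w_i=\sum_{l\ge0}\psi_lw_{i-l},\qquad \zeta_N=\max_{-N<k\le n}\Big|\sum_{j=-N+1}^kw_j\Big|.
$$

**Proposition A.2.** *We have $\mathsf S(\tilde w_i)\le6n^d\zeta_N+\rho$, where $\rho\ge0$ and $\mathbb E\rho\le Cd\,n(n+N)^{d-1/2}$.*

**Proposition A.3.** *(a) For $N=\lceil n^{4/3}\rceil$, the $v_j$ can be chosen so that $\zeta_N=O_{\mathbb P}(n^{1/3}\log n)$.*

*(b) Under Assumption 3.3, there are i.i.d. $N(\mathbf 0,\mathbf I_p)$ vectors $\mathbf V_j$ such that $\mathbf Z_i=\mathbf x_iu_i-\mathbb E(\mathbf x_iu_i)-\mathbf L_i\mathbf V_i$ satisfies $\mathsf S(\mathbf Z_i)=o_{\mathbb P}(\sqrt n)$.*

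We also record some bounds on the coefficients. The sequence $(\psi_l)$ is positive and decreasing, with $\psi_0=1$. For $l\ge1$ we have $\psi_l=\frac dl\prod_{k=1}^{l-1}(1+\frac dk)\le2d\,l^{d-1}$. Hence
$$
\sum_{l=0}^{n}\psi_l\le3n^d,\qquad \sum_{l\ge k}\psi_l^2\le Cd^2k^{2d-1}\quad(k\ge1). \tag{A.1}
$$

### A.1 Proof of Theorem 4.1

Assumption 3.2 gives $|\boldsymbol\mu_i|\le C$ and $|\boldsymbol\mu_{i+1}-\boldsymbol\mu_i|\le C/n$. By summation by parts, every scalar sequence $(z_i)$ satisfies
$$
\mathsf S(\boldsymbol\mu_iz_i)\le C\,\mathsf S(z_i). \tag{A.2}
$$

(i) Take $N$ and $(v_j)$ from Proposition A.3(a), and write
$$
\mathbf x_ie_i-\mathbb E(\mathbf x_ie_i)-\mathbf R_i=\mathbf Q_i+\{\bar{\mathbf x}_iu_i-\mathbb E(\bar{\mathbf x}_iu_i)\}+\boldsymbol\mu_i\tilde w_i.
$$
By Proposition A.1, the first two terms contribute $O_{\mathbb P}(\sqrt n)$. By (A.2) and Proposition A.2, the third contributes
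$$
O_{\mathbb P}\big(n^{1/3+d}\log n+n^{1+\frac43(d-\frac12)}\big).
$$
The second exponent equals $1/3+4d/3$, so that term dominates.

(ii) Take $(\mathbf V_j)$ from Proposition A.3(b) and let $v_j=V_{j,1}$. Then
$$
\mathbf x_ie_i-\mathbb E(\mathbf x_ie_i)-\tilde{\mathbf R}_i=\mathbf Q_i+\mathbf Z_i+\boldsymbol\mu_i(\tilde w_i-w_i).
$$
As $d\to0$, the first two terms contribute $o_{\mathbb P}(\sqrt n)$. The first coordinate of $\mathbf Z_i$ is $w_i$, so $\zeta_0=\mathsf S(w_i)=o_{\mathbb P}(\sqrt n)$. Since $n^d=e^c$, Proposition A.2 with $N=0$ gives
$$
\mathsf S(\tilde w_i)\le6e^c\zeta_0+O_{\mathbb P}(d\sqrt n)=o_{\mathbb P}(\sqrt n).
$$
Now apply (A.2). $\square$

### A.2 Proof of Proposition A.1

For $q\ge2$, Burkholder's inequality states that martingale differences satisfy $\|\sum\xi_k\|_q^2\le C_q\sum\|\xi_k\|_q^2$. Let $Z\in\mathcal L^q$ be a function of the $\varepsilon_i$. Then $Z-\mathbb EZ$ is the sum of the martingale differences
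$$
\mathbb E(Z\mid\mathcal F_k)-\mathbb E(Z\mid\mathcal F_{k-1})=\mathbb E(\Delta_kZ\mid\mathcal F_k),
$$
and therefore
$$
\|Z-\mathbb EZ\|_q^2\le C_q\sum_k\|\Delta_kZ\|_q^2. \tag{A.3}
$$

We write $(X_i)\in\mathcal G_q$ if each $X_i\in\mathcal L^q$ is centred and $\mathcal F_i$-measurable, and $\|\Delta_kX_i\|_q\le C\chi^{i-k}$ for $k\le i$. Thus $(u_i)\in\mathcal G_4$ and $(\bar{\mathbf x}_i)\in\mathcal G_8$. Vectors and matrices are treated coordinatewise.

**Lemma A.1.** *(a) If $(X_i)\in\mathcal G_q$ with $q\ge2$, then $\|\sum_ia_iX_i\|_q\le C(\sum_ia_i^2)^{1/2}$.*

*(b) If $(X_i)\in\mathcal G_8$ and $(Y_j)\in\mathcal G_4$, with arbitrary dependence between them, then*
$$
\Big\|\sum_{i,j}a_{ij}\{X_iY_j-\mathbb E(X_iY_j)\}\Big\|_{8/3}\le C\Big(\sum_{i,j}a_{ij}^2\Big)^{1/2}.
$$

*Proof.* It suffices to treat finite sums and pass to the limit.

(a) We have $\|\Delta_k\sum_ia_iX_i\|_q\le C\sum_{i\ge k}\chi^{i-k}|a_i|$. Convolution with the summable sequence $(\chi^l)$ is bounded on $\ell^2$, so (A.3) gives the claim.

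(b) The product rule reads
$$
\Delta_k\sum_{i,j}a_{ij}X_iY_j=\sum_i(\Delta_kX_i)\sum_ja_{ij}Y_j+\sum_j(\Delta_kY_j)\sum_ia_{ij}X_i^{(k)}.
$$
The sequence $(X_i^{(k)})_i$ has the same law as $(X_i)_i$. Apply Hölder's inequality with $\frac38=\frac18+\frac14$, and then (a) to the inner sums. This bounds the $\mathcal L^{8/3}$ norm of the right side by
$$
C\sum_{i\ge k}\chi^{i-k}\Big(\sum_ja_{ij}^2\Big)^{1/2}+C\sum_{j\ge k}\chi^{j-k}\Big(\sum_ia_{ij}^2\Big)^{1/2}.
$$
Conclude as in (a). $\square$

**Lemma A.2.** *Let $m\ge2$, and suppose $\|\sum_{a<i\le b}z_i\|_q\le A\sqrt{b-a}$ for all integers $0\le a<b\le m$. Then $\|\max_{r\le m}|\sum_{i=1}^rz_i|\|_q$ is at most $C_qA\sqrt m$ if $q>2$, and at most $CA\sqrt m\log m$ if $q=2$.*

*Proof.* Each interval $(0,r]$ is a disjoint union of dyadic blocks, with at most one of each length $2^j\le m$. There are at most $m2^{-j}$ blocks of length $2^j$. The largest of their absolute sums therefore has $\mathcal L^q$ norm at most $(m2^{-j})^{1/q}A2^{j/2}$. Sum over $j$. $\square$

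To prove the proposition, apply Lemma A.1(b) to $(\bar{\mathbf x}_i)$ and $(u_j)$ with $a_{ij}=\psi_{i-j}\mathbf 1(a<i\le b,\ j<i)$. By (A.1),
$$
\Big\|\sum_{a<i\le b}\mathbf Q_i\Big\|_{8/3}\le C\Big\{(b-a)\sum_{l\ge1}\psi_l^2\Big\}^{1/2}\le Cd\sqrt{b-a}.
$$
Since $8/3>2$, Lemma A.2 gives the first assertion. The choice $a_{ij}=\mathbf 1(a<i=j\le b)$ gives the second. $\square$

### A.3 Proof of Proposition A.2

Fix $r\le n$ and let $c_j=\sum_{i=\max(1,j)}^r\psi_{i-j}$, so that $c_{r+1}=0$. Then
$$
\sum_{i=1}^r\tilde w_i=\sum_{j=-N+1}^rc_jw_j+\sum_{i=1}^r\sum_{l\ge N+i}\psi_lw_{i-l}.
$$
The weights $c_j$ increase for $j\le1$ and decrease for $j\ge1$. Their total variation is thus at most $2c_1\le6n^d$. Summation by parts bounds the first sum in absolute value by $6n^d\zeta_N$.

For every $r$, the second sum is bounded by $\rho=\sum_{i=1}^n|\sum_{l\ge N+i}\psi_lw_{i-l}|$. Treat the $u_j$ by Lemma A.1(a) and the $\sigma_jv_j$ by independence. With (A.1), this gives
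$$
\mathbb E\rho\le Cd\sum_{i=1}^n(N+i)^{d-1/2}\le Cd\,n(n+N)^{d-1/2},
$$
where the last step uses $N+i\ge(i/n)(n+N)$. $\square$

### A.4 Proof of Proposition A.3

We use three textbook results.

**(T1) Skorokhod's embedding** (Hall and Heyde, 1980, Theorem A.1). Real martingale differences $D_i\in\mathcal L^4$ can be realised, in law, together with a Brownian motion $B$ and variables $\tau_i\ge0$ such that $\sum_{i\le k}D_i=B(\sum_{i\le k}\tau_i)$. Moreover, the $\tau_i-D_i^2$ are martingale differences and $\mathbb E\tau_i^2\le C\,\mathbb ED_i^4$.

**(T2) The martingale functional central limit theorem** (Ethier and Kurtz, 1986, Theorem 7.1.4). Let $(\xi_{i,n})_{i\le n}$ be square integrable martingale differences in $\mathbb R^p$ with $\mathbb E\max_i|\xi_{i,n}|\to0$. Suppose that $\sum_{i\le nt}\xi_{i,n}\xi_{i,n}^\top\to\boldsymbol\Gamma(t)$ in probability for each $t\in[0,1]$, where $\boldsymbol\Gamma$ is continuous and deterministic. Then the polygonal partial sum process converges weakly in $C([0,1],\mathbb R^p)$ to the centred Gaussian process with independent increments and covariance $\boldsymbol\Gamma(t)$.

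**(T3) Strassen's coupling** (Dudley, 2002, Theorem 11.3.3 and Section 11.6). Two sequences of laws on a complete separable metric space with the same weak limit can be coupled so that the distance tends to zero in probability.

The transfer theorem (Kallenberg, 2002, Theorem 6.10) realises these couplings on an extension of the original space. Gaussian variables at indices outside the coupled range are chosen independently of everything else.

**Lemma A.3.** *Let $G$ be centred and $4$-regular on an interval containing $[-N/n,1]$, and put $m=n+N$. Then $\boldsymbol\Sigma_G$ is continuous, and there are martingale differences $D_i$ with $\|D_i\|_4\le C$ such that*
$$
\max_{-N<k\le n}\Big|\sum_{i=-N+1}^k\{G(t_i,\mathcal F_i)-D_i\}\Big|=O_{\mathbb P}\Big(m^{1/4}+\frac mn\log n\Big), \tag{A.4}
$$
$$
\max_{-N<k\le n}\Big|\sum_{i=-N+1}^k\{D_iD_i^\top-\boldsymbol\Sigma_G(t_i)\}\Big|=O_{\mathbb P}(\sqrt m\log m). \tag{A.5}
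$$

*Proof.* Define
$$
h_i(t)=\sum_{l\ge1}\mathbb E\{G(t,\mathcal F_{i+l})\mid\mathcal F_i\},\qquad D_i(t)=G(t,\mathcal F_i)+h_i(t)-h_{i-1}(t).
$$
For $k\le i$, Jensen's inequality shows that $\Delta_k$ of the $l$th summand has $\mathcal L^4$ norm at most $C\chi^{i+l-k}$. By (A.3), the summand itself has $\mathcal L^4$ norm at most $C\chi^l$. Consequently $(h_i(t))$ and $(D_i(t))$ lie in $\mathcal G_4$ uniformly in $t$, and
$$
\|h_i(t)-h_i(s)\|_2\le C\sum_{l\ge1}\min(|t-s|,\chi^l). \tag{A.6}
$$

By construction, $\mathbb E\{D_i(t)\mid\mathcal F_{i-1}\}=0$. For fixed $t$, the partial sums of the stationary sequences $G(t,\mathcal F_i)$ and $D_i(t)$ differ by a term bounded in $\mathcal L^2$. Their long-run covariances therefore agree, that is, $\boldsymbol\Sigma_G(t)=\mathbb E\{D_i(t)D_i(t)^\top\}$. This function is continuous by (A.6) and the Lipschitz property of $G$.

Set $D_i=D_i(t_i)$. The sum in (A.4) equals
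$$
h_{-N}(t_{-N})-h_k(t_k)+\sum_{i=-N+1}^k\{h_{i-1}(t_i)-h_{i-1}(t_{i-1})\}.
$$
The boundary terms are $O_{\mathbb P}(m^{1/4})$ uniformly in $k$, since they have bounded fourth moments. By (A.6), each of the at most $m$ summands has $\mathcal L^2$ norm $O(n^{-1}\log n)$. This proves (A.4).

By Hölder's inequality, $(D_iD_i^\top-\boldsymbol\Sigma_G(t_i))\in\mathcal G_2$. Lemmas A.1(a) and A.2 with $q=2$ now give (A.5). $\square$

*Proof of (a).* Apply Lemma A.3 to $H$, with $m\asymp n^{4/3}$, and embed the $D_i$ by (T1). Put
$$
T_k=\sum_{i=-N+1}^k\tau_i,\qquad s_k=\sum_{i=-N+1}^k\sigma_i^2,\qquad v_k=\frac{B(s_k)-B(s_{k-1})}{\sigma_k}.
$$
The $v_k$ are i.i.d. standard normal. Doob's inequality for $\sum(\tau_i-D_i^2)$, together with (A.5), gives $\max_k|T_k-s_k|=O_{\mathbb P}(\sqrt m\log m)$.

For any $h>0$, the reflection principle and a union bound yield
$$
\mathbb P\Big(\max_k\ \sup_{t\ge0,\ |t-s_k|\le h}|B(t)-B(s_k)|>2\sqrt{h\log m}\Big)\le\frac4m.
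$$
Taking $h$ to be a large multiple of $\sqrt m\log m$, we obtain $\max_k|B(T_k)-B(s_k)|=O_{\mathbb P}(m^{1/4}\log m)$. Now $B(T_k)=\sum_{i=-N+1}^kD_i$ and $B(s_k)=\sum_{i=-N+1}^k\sigma_iv_i$. Combining this with (A.4) gives $\zeta_N=O_{\mathbb P}(n^{1/3}\log n)$.

*Proof of (b).* Apply Lemma A.3 to $\mathbf U-\mathbb E\mathbf U$ with $N=0$. Both arrays $D_i/\sqrt n$ and $\mathbf L_i\mathbf V_i/\sqrt n$ satisfy (T2) with $\boldsymbol\Gamma(t)=\int_0^t\boldsymbol\Sigma(s)\,ds$. Indeed, bounded fourth moments make the expected maxima $O(n^{-1/4})$. The quadratic variations converge by (A.5) for the first array and by Chebyshev's inequality for the second.

By (T3), the two polygonal processes can be coupled within $o_{\mathbb P}(1)$ in the supremum norm. The second process determines the $\mathbf V_i$, because $\mathbf L_i$ is invertible. Thus $\mathsf S(D_i-\mathbf L_i\mathbf V_i)=o_{\mathbb P}(\sqrt n)$, and (A.4) completes the proof. $\square$
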